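\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\disc}{disc}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rb}{\overline{R}}

\title{A short proof that matrix algebras over number fields can be split in quantum polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We give a short proof of a theorem of Kutas and Montessinos: under the generalised Riemann hypothesis, a quantum computer can find in polynomial time an isomorphism \(A \to M_n(k)\), given a number field \(k\) and structure constants for an algebra \(A \simeq M_n(k)\). We work with matrices indexed by the roots of a polynomial. One matrix identity replaces the theory of Brauer factor sets, and the ideal generated by a row replaces the study of divisors of étale algebras. We also show how to write the isomorphism out in full when \(S\)-units are only available in compact representation.
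\end{abstract}

\section{Introduction}

Let \(A\) be an algebra over a field \(k\), described by a multiplication table and promised to be isomorphic to \(M_n(k)\). The \emph{explicit isomorphism problem} asks for an isomorphism. Over number fields, the search for an isomorphism between any two central simple algebras reduces to this question \cite{IRS}. It also arises in descent on elliptic curves \cite{CFOSS} and in the parametrisation of Severi--Brauer surfaces \cite{GHPS}.

Kutas and Montessinos \cite[Theorem 4.13]{KM} proved that, under the generalised Riemann hypothesis (GRH), the problem can be solved in quantum polynomial time, with both \(n\) and the number field \(k\) allowed to vary. They choose an étale subalgebra \(F \subset A\) of dimension \(n\), turn the problem into a multiplicative equation \(\delta x = c\) with \(x \in F^{\otimes 2}\) and \(c \in F^{\otimes 3}\), and solve this equation in \(S\)-units.

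Their proof has two long parts. To relate the equation to \(A\), they compare Amitsur cohomology with Adamson cohomology and invoke the classification of central simple algebras by Brauer factor sets. To show that the equation has an \(S\)-unit solution, they develop divisors of étale algebras, study places of tensor products through completions, and prove a version of Hilbert's Theorem 90 for divisors. We keep their equation and their plan, and show that neither body of theory is needed.

\subsection{Our contributions}

In Section \ref{Sec:Matrices}, we use from the outset that \(A\) is split. The unknown \(x\) is then simply the matrix of one element of \(A\), and the equation \(\delta x = c\) is read off from the formula for a matrix product (Proposition \ref{prop:Equation}). We never construct an algebra from a cocycle, and we use no cohomology group or Brauer group. Accordingly, we do not recover the presentation of non-split algebras given in \cite{KM}, which the main theorem does not require.

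In Section \ref{Sec:Trivialisation}, we prove the \(S\)-unit theorem \cite[Theorem 4.11]{KM}, with the same hypotheses, in a few lines (Theorem \ref{thm:SUnit}). The point is to let a solution \(x\) act as an operator on \(F\). The image of the ring of \(S\)-integers generates a principal fractional ideal, and conjugating \(x\) by a generator turns all its entries into \(S\)-units. This replaces all of \cite[Section 4.1 and Lemmas 4.8--4.10]{KM}.

We also supply a step which is not discussed in \cite{KM}. The quantum algorithm returns \(S\)-units as power products, and these may have exponential length once multiplied out. Lemma \ref{lemma:Small} converts a solution in this form into one of polynomial length. The main theorem, Theorem \ref{thm:Main}, follows. The general algorithmic results we cite are all used in \cite{KM} as well, and we need no \(S\)-unit group or ideal factorisation in \(F^{\otimes 3}\).

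\subsection{Related works}

Classical polynomial-time algorithms are known over finite fields \cite{Ronyai} and over \(\mathbb{F}_q(T)\) \cite{IKR}. Over number fields, the algorithm of Ivanyos, Rónyai and Schicho \cite{IRS} takes polynomial time with factoring oracles, provided that \(n\) and the degree and discriminant of \(k\) are bounded. The problem is also the subject of the thesis \cite{Montessinos}. The simplest earlier proof of Theorem \ref{thm:Main} known to us is the one in the arXiv version of \cite{KM}, and our comparisons and numbering refer to that version.

Several ideas below come from earlier work. Matrices indexed by roots go back to Brauer (see \cite[Chapter 2]{Jacobson}), and \(\delta\) is a differential of the complex of Amitsur \cite{Amitsur}. The basis \((u^ivu^j)\), its random construction, the identification of \(F^{\otimes 2}\) with \(\End_k(F)\) and the conditions on \(S\) all appear in \cite{KM}. The use of \(S\)-units there follows Simon \cite{Simon} and Fieker \cite{Fieker}.

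Our row ideals play the role of the minima of valuations in \cite[Lemma 4.10]{KM}; what shortens the argument is that the operator \(x\) produces the required ideal of \(F\) directly. Theorem \ref{thm:SUnit} may also be viewed as an explicit case of the descent behind the exact sequence of Chase and Rosenberg \cite{CR}, which we do not use. Finally, Lemma \ref{lemma:Small} combines the classical averaging proof that the degree annihilates cohomology with root extraction from power products, a familiar device in unit computations (see for instance \cite{BFHP}).

\section{Preliminaries}

\subsection{Algorithmic preliminaries}

\subsubsection{Computational model}

A number field is given by a monic irreducible polynomial over \(\Z\), and its elements by their rational coordinates in the power basis. An algebra is given by structure constants, and its elements by their coordinates. To \emph{compute} an element always means to write down these coordinates in binary. Linear algebra over \(\Z\) and over number fields takes polynomial time, and so does multiplying out a list of elements of an algebra. Probabilistic and quantum algorithms are allowed a bounded probability of failure.

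\subsubsection{Computing in commutative algebras}

\begin{fact}[{\cite[Theorems 1.6 and 1.10]{LS}, \cite{Lenstra}}]\label{fact:Fields}
    In deterministic polynomial time, one can decompose a reduced finite-dimensional commutative \(\Q\)-algebra as a product of number fields, with explicit maps in both directions. In the same time, one can list the roots in a number field of a nonzero polynomial over that field.
\end{fact}

The next result is due to Ge in the case of a field.

\begin{fact}[{\cite[Theorem 1.11]{LS}}]\label{fact:Relations}
    Given invertible elements \(b_1,\ldots,b_m,c\) of a finite-dimensional commutative \(\Q\)-algebra, one can do the following in deterministic polynomial time.
    \begin{enumerate}
        \item Find \(e \in \Z^m\) such that \(\prod_i b_i^{e_i} = c\), if there is one.
        \item Find generators of the lattice \(\{e \in \Z^m : \prod_i b_i^{e_i} = 1\}\).
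    \end{enumerate}
\end{fact}

By the second item, equality of two power products can be tested without multiplying them out: it is a question of membership in a known lattice.

\subsubsection{Class groups and groups of \(S\)-units}

We write \(\Oc_L\) for the ring of integers of a number field \(L\), and \(\Delta_L\) for its discriminant.

\begin{fact}[Bach \cite{Bach}]\label{fact:Bach}
    Under GRH, the prime ideals of norm at most \(12\log^2|\Delta_L|\) generate the class group of \(L\).
\end{fact}

\begin{fact}[Biasse and Song \cite{BS16,BS25}]\label{fact:SUnits}
    Given a number field \(L\) and a positive integer \(N\), one can compute in quantum polynomial time a list of elements of \(L^\times\) generating a group that contains \(\Oc_L[1/N]^\times\).
\end{fact}

\begin{proof}
    Shor's algorithm \cite{Shor} factors \(N\) and the discriminant of the defining polynomial. This gives \(\Oc_L\) and the set \(S\) of its primes dividing \(N\) (see \cite{BL} and \cite[Chapter 6]{Cohen}). By \cite[Theorem 1]{BS25}, generators of the group of \(S\)-units can be found in quantum time polynomial in \([L:\Q]\), \(\log|\Delta_L|\), \(|S|\) and the logarithms of the norms of the primes in \(S\). They come in compact representation, that is, as power products of explicitly computed elements of \(L^\times\). We return these elements and discard the exponents.
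\end{proof}

Concatenating the lists from independent runs makes the probability of failure exponentially small.

\subsection{Tensor powers of an étale algebra}\label{Sec:Tensor}

Let \(k\) be a number field and let \(P \in k[X]\) be monic and separable of degree \(n\). Let \(\Omega\) be its set of roots in an algebraic closure \(\overline{k}\). The letters \(\alpha,\beta,\gamma\) always range over \(\Omega\). We set \(F = k[X]/(P(X))\), so that
\[F^{\otimes 2} = k[X,Y]/(P(X),P(Y)), \qquad F^{\otimes 3} = k[X,Y,Z]/(P(X),P(Y),P(Z)).\]
These three algebras are products of number fields. An element of \(F^{\otimes m}\) is stored as a polynomial of degree less than \(n\) in each variable. It is determined by its values on \(\Omega^m\), and it is invertible exactly when none of them is zero. The roots appear only in proofs, and are never computed.

\begin{definition}
    We define a group homomorphism \(\delta\colon (F^{\otimes 2})^\times \to (F^{\otimes 3})^\times\) by
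    \[\delta x = \frac{x(X,Y)\,x(Y,Z)}{x(X,Z)}.\]
    If \(\delta x = c\), we call \(c\) a \emph{coboundary} and \(x\) a \emph{trivialisation} of \(c\).
\end{definition}

For every \(g \in F^\times\), cancellation gives
\begin{equation}\label{eq:Conjugation}
    \delta\big(g(Y)/g(X)\big) = 1.
\end{equation}

Let \(S\) be a set of prime ideals of \(\Oc_k\). We denote by \(R\) the ring of \(S\)-integers of \(k\), and by \(\Rb\) its integral closure in \(\overline{k}\). An element of \(F^{\otimes m}\) is an \emph{\(S\)-integer} if its values lie in \(\Rb\), and an \emph{\(S\)-unit} if they lie in \(\Rb^\times\). In each field factor, these are the usual notions for the primes above \(S\).

\section{Explicit isomorphisms from trivialisations}\label{Sec:Matrices}

\subsection{Matrices indexed by roots}

We regard \(x \in F^{\otimes 2}\) as the matrix \((x(\alpha,\beta))_{\alpha,\beta}\), and let it act on \(f \in F\) by
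\[(T_xf)(\alpha) = \sum_\beta x(\alpha,\beta)f(\beta).\]
For \(x = X^iY^j\), this is the map \(f \mapsto \Tr_{F/k}(X^jf)\,X^i\). As the trace form of \(F\) is nondegenerate, \(x \mapsto T_x\) is a \(k\)-linear bijection from \(F^{\otimes 2}\) to \(\End_k(F)\). It is computable in polynomial time, and the basis \((X^i)\) identifies \(\End_k(F)\) with \(M_n(k)\). Composition is given by the matrix product:
\[T_xT_y = T_{x*y}, \qquad \text{where} \quad (x*y)(\alpha,\gamma) = \sum_\beta x(\alpha,\beta)\,y(\beta,\gamma).\]
The ordinary product \(xy\) of \(F^{\otimes 2}\) is the entrywise product.

Now let \(A \simeq M_n(k)\). We call a pair \((u,v) \in A^2\) \emph{good} if the minimal polynomial \(P\) of \(u\) is separable of degree \(n\) and \((u^ivu^j)_{0 \leq i,j < n}\) is a basis of \(A\). Fix a good pair, and use its polynomial \(P\) to define \(F\). For \(x \in F^{\otimes 2}\), consider the linear map
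\[\varphi_x\colon A \to \End_k(F), \qquad u^ivu^j \mapsto T_{X^iY^jx} \quad (0 \leq i,j < n).\]
With all indices running from \(0\) to \(n-1\), define \(s_{tij} \in k\) and then \(c_{irj} \in k\) by
\begin{equation}\label{eq:DefC}
    vu^tv = \sum_{i,j} s_{tij}\,u^ivu^j, \qquad \sum_r \Tr_{F/k}(X^{t+r})\,c_{irj} = s_{tij}.
\end{equation}
The second system has a unique solution, again because the trace form is nondegenerate. We set \(c = \sum_{i,r,j} c_{irj}X^iY^rZ^j \in F^{\otimes 3}\).

\begin{prop}\label{prop:Equation}
    The element \(c\) is a coboundary. For every trivialisation \(x\) of \(c\), the map \(\varphi_x\) is an isomorphism of \(k\)-algebras.
\end{prop}

\begin{proof}
    An \(n \times n\) matrix with minimal polynomial \(P\) is conjugate to the companion matrix of \(P\). Hence some isomorphism \(A \to \End_k(F)\) sends \(u\) to multiplication by \(X\). If \(T_z\) is the image of \(v\), this isomorphism is \(\varphi_z\). Its surjectivity means that \(zF^{\otimes 2} = F^{\otimes 2}\), so \(z \in (F^{\otimes 2})^\times\). Applying \(\varphi_z\) to the first equation of \eqref{eq:DefC} gives
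    \[\sum_\beta z(\alpha,\beta)\,\beta^t\,z(\beta,\gamma) = z(\alpha,\gamma)\sum_{i,j} s_{tij}\,\alpha^i\gamma^j.\]
    Thus \(\sum_\beta \beta^t\,(\delta z)(X,\beta,Z) = \sum_{i,j} s_{tij}X^iZ^j\). This says that the coefficients of \(\delta z\) solve the second system of \eqref{eq:DefC}, so \(\delta z = c\).

    Suppose that \(\delta x = c\), and put \(h = x/z\). Then \(h(\alpha,\beta)h(\beta,\gamma) = h(\alpha,\gamma)\), so that \((hy)*(hy') = h\,(y*y')\) for all \(y,y' \in F^{\otimes 2}\). Therefore \(T_y \mapsto T_{hy}\) is an automorphism of the algebra \(\End_k(F)\). Its composite with \(\varphi_z\) is \(\varphi_x\).
\end{proof}

\subsection{Computing the coboundary}

Once a good pair is known, \(P\) and \(c\) are obtained by linear algebra. It remains to find such a pair.

\begin{lemma}\label{lemma:GoodPair}
    Given \(A \simeq M_n(k)\), a good pair can be computed in probabilistic polynomial time.
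\end{lemma}

\begin{proof}
    For the analysis, identify \(A\) with \(M_n(k)\). Multiply the discriminant of the characteristic polynomial of \(u\) by the determinant of the family \((u^ivu^j)\). The result is a polynomial in the coordinates of \(u\) and \(v\), of degree at most \(n(n-1) + n^3 < 2n^3\), which is nonzero exactly at the good pairs. It does not vanish when \(u = \Diag(1,\ldots,n)\) and all entries of \(v\) are \(1\), since the matrices \(u^ivu^j = (a^ib^j)_{1 \leq a,b \leq n}\) then span \(M_n(k)\) by interpolation.

    Draw the coordinates of \(u\) and \(v\) in the input basis uniformly from \(\{1,\ldots,4n^3\}\). By the Schwartz--Zippel lemma, the pair is good with probability at least \(1/2\), and this can be checked by linear algebra.
\end{proof}

\section{Trivialisation of coboundaries}\label{Sec:Trivialisation}

We return to the setting of Section \ref{Sec:Tensor}. We first show that a trivialisation exists among the \(S\)-units for a suitable \(S\), and then we compute a trivialisation.

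\subsection{Trivialisation by \(S\)-units}

\begin{theorem}\label{thm:SUnit}
    Let \(c \in (F^{\otimes 3})^\times\) be a coboundary, and let \(S\) be a set of prime ideals of \(\Oc_k\) such that:
    \begin{enumerate}
        \item every field factor of \(F\) is unramified over \(k\) outside \(S\);
        \item the primes above \(S\) generate the class group of every field factor of \(F\);
        \item \(c\) is an \(S\)-unit.
    \end{enumerate}
    Then some trivialisation of \(c\) is an \(S\)-unit.
\end{theorem}

\begin{proof}
    Let \(x\) be any trivialisation of \(c\), and let \(\Oc\) be the ring of \(S\)-integers of \(F\). This ring is a finitely generated \(R\)-module, and by (2) it is a product of principal ideal domains. The \(\Oc\)-submodule of \(F\) generated by \(T_x(\Oc)\) is therefore finitely generated, and so equals \(g\Oc\) for some \(g \in F\).

    By (1) and Dedekind's discriminant theorem, the discriminants \(\det(f_i(\gamma))_{i,\gamma}^2\), for \(f_1,\ldots,f_n \in \Oc\), generate the unit ideal of \(R\). By Cramer's rule, the vectors \((f(\gamma))_\gamma\) with \(f \in \Oc\) then span \(\Rb^{\,\Omega}\) over \(\Rb\). Hence \(g(\alpha)\) generates the same \(\Rb\)-module as row \(\alpha\) of \(x\):
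    \[g(\alpha)\Rb = \sum_{f \in \Oc}\Big(\sum_\gamma x(\alpha,\gamma)f(\gamma)\Big)\Rb = \sum_\gamma x(\alpha,\gamma)\Rb.\]
    In particular \(g \in F^\times\). By (3), the numbers \(x(\alpha,\beta)x(\beta,\gamma)\) and \(x(\alpha,\gamma)\) differ by a factor in \(\Rb^\times\), so
    \[x(\alpha,\beta)\,g(\beta)\Rb = \sum_\gamma x(\alpha,\beta)x(\beta,\gamma)\Rb = \sum_\gamma x(\alpha,\gamma)\Rb = g(\alpha)\Rb.\]
    Thus \(x\,g(Y)/g(X)\) is an \(S\)-unit. It trivialises \(c\) by \eqref{eq:Conjugation}.
\end{proof}

\subsection{An algorithm for trivialising coboundaries}

Fact \ref{fact:Relations} solves \(\delta x = c\) inside a finitely generated group, but the exponents it returns may be exponentially large. The next lemma gets around this.

\begin{lemma}\label{lemma:Small}
    Given \(k\), \(P\), a coboundary \(c\), and elements \(a_1,\ldots,a_m\) generating a subgroup of \((F^{\otimes 2})^\times\) that contains a trivialisation of \(c\), one can compute a trivialisation of \(c\) in deterministic polynomial time. It need not lie in this subgroup.
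\end{lemma}

\begin{proof}
    Use Fact \ref{fact:Relations} to find integers \(e_i\) with \(c = \prod_i (\delta a_i)^{e_i}\). Write \(e_i = nq_i + r_i\) with \(0 \leq r_i < n\), and set
    \[x_0 = \prod_i a_i^{r_i}, \qquad z = \prod_i a_i^{q_i}, \qquad w = \delta z = \prod_i (\delta a_i)^{q_i}.\]
    We compute \(x_0\) by at most \(mn\) multiplications. We do not compute \(z\), but we can compute \(w\), because \(w^n = c/\delta x_0\) is known. Indeed, in each field factor of \(F^{\otimes 3}\), we list the at most \(n\) roots of \(W^n - c/\delta x_0\) by Fact \ref{fact:Fields}, and we select the one equal to \(\prod_i(\delta a_i)^{q_i}\) by Fact \ref{fact:Relations}.

    Next we compute the norm \(y = \prod_\gamma w(X,Y,\gamma) \in F^{\otimes 2}\), which is an \(n \times n\) determinant in each field factor of \(F^{\otimes 2}\). With \(g = \prod_\gamma z(X,\gamma) \in F^\times\), the definition of \(\delta\) gives \(y = z^n\,g(Y)/g(X)\). By \eqref{eq:Conjugation} we have \(\delta y = w^n\), so \(x_0y\) is a trivialisation of \(c\).
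\end{proof}

\begin{algorithm}[ht]
    \KwIn{A number field \(k\), a monic separable \(P \in k[X]\), and a coboundary \(c \in (F^{\otimes 3})^\times\), where \(F = k[X]/(P)\)}
    \KwOut{A trivialisation of \(c\)}
    Decompose \(F\) and \(F^{\otimes 2}\) into number fields\;
    Let \(D\) be the least common denominator of the rational coordinates of \(P\), \(\disc(P)^{-1}\), \(c\) and \(c^{-1}\)\;
    Set \(B = 12\ell^2\) and \(N = D \cdot B!\), where \(\ell\) is the largest bit length of the discriminant of the defining polynomial of a field factor of \(F\)\;
    Apply Fact \ref{fact:SUnits} to \(N\) and to each field factor of \(F^{\otimes 2}\). Extend each element obtained by \(1\) in the other factors, to get \(a_1,\ldots,a_m \in (F^{\otimes 2})^\times\)\;
    \KwRet{the trivialisation given by Lemma \ref{lemma:Small}}
    \caption{Trivialising a coboundary}
    \label{algo:Trivialise}
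\end{algorithm}

\begin{theorem}\label{thm:Trivialise}
    Under GRH, Algorithm \ref{algo:Trivialise} is correct and runs in quantum polynomial time.
\end{theorem}

\begin{proof}
    Let \(S\) be the set of primes of \(k\) dividing \(N\), so that \(R = \Oc_k[1/N]\). We check the hypotheses of Theorem \ref{thm:SUnit}. Since \(D\) divides \(N\), we have \(P \in R[X]\) and \(\disc(P) \in R^\times\), which gives (1). Moreover \(\Omega \subset \Rb\), and both \(c\) and \(c^{-1}\) have coefficients in \(R\), which gives (3). The discriminant of a number field divides that of its defining polynomial, and every prime ideal of norm at most \(B\) divides \(B!\), so Fact \ref{fact:Bach} gives (2). The group generated by the \(a_i\) contains all the \(S\)-units of \(F^{\otimes 2}\). It therefore contains a trivialisation of \(c\), and Lemma \ref{lemma:Small} applies.

    All the algebras involved have dimension at most \(n^3[k:\Q]\) over \(\Q\). The first step takes polynomial time by Fact \ref{fact:Fields}, so \(B\) is polynomially bounded. Hence so is \(\log N \leq \log D + B\log B\). The last two steps then take polynomial time by Fact \ref{fact:SUnits} and Lemma \ref{lemma:Small}.
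\end{proof}

\begin{theorem}\label{thm:Main}
    Assume GRH. Given a number field \(k\) and structure constants for a \(k\)-algebra \(A \simeq M_n(k)\), a quantum algorithm computes an isomorphism \(A \to M_n(k)\) in time polynomial in the total length of the input.
\end{theorem}

\begin{proof}
    Find a good pair by Lemma \ref{lemma:GoodPair}, and compute \(c\) from \eqref{eq:DefC}. By Proposition \ref{prop:Equation}, \(c\) is a coboundary, so we can compute a trivialisation \(x\) by Theorem \ref{thm:Trivialise}. By the same proposition, \(\varphi_x\) is an isomorphism from \(A\) to \(\End_k(F) = M_n(k)\). The images of the input basis are obtained by linear algebra.
\end{proof}

\begin{remark}
    Every step except the calls to Fact \ref{fact:SUnits} is classical. Under GRH, the proof is thus also a probabilistic polynomial-time reduction of the explicit isomorphism problem to integer factorisation and to the computation of \(S\)-units in extensions of \(k\) of degree at most \(n^2\). GRH enters only through Fact \ref{fact:Bach}, and any bound polynomial in \(\log|\Delta_L|\) would serve in its place.
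\end{remark}

\end{document}
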